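\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\thick}{\operatorname{thick}}

\begin{document}
\title[Components of stable AR quivers of group rings]{On components of stable Auslander-Reiten quivers of symmetric orders: the case of $p$-adic group rings}
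\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $\O$ a complete discrete valuation ring of characteristic zero with perfect residue field of characteristic $p$, for example $\Z_p$. Let $B$ be a block of $\O G$ of infinite lattice type. We prove that every component of the stable Auslander-Reiten quiver of $B$ is $\Z A_\infty$ or a tube, unless the defect group is a Klein four group and $\O$ is unramified. This is the integral counterpart of Erdmann's theorem on wild blocks.
\end{abstract}
\maketitle

\section*{Introduction}

For group algebras over an algebraically closed field, the shapes of Auslander-Reiten components are known. Webb \cite{W} showed that the tree classes are Dynkin, Euclidean or infinite Dynkin diagrams. Euclidean components occur only for Klein four defect groups \cite{O,Be,ES}, and Erdmann \cite{E} proved that all components of a wild block have tree class $A_\infty$.

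Let $\O$ be a complete discrete valuation ring with uniformizer $\epsilon$, fraction field $\K$ and residue field $\kappa$. Webb's restriction also holds for $\O G$-lattices, but the trees that actually occur have been determined only for special groups or special components. Dieterich \cite{D} computed the quivers of a class of group rings, including the Klein four group over an unramified ring, where $\widetilde D_4$ appears. Inoue and Kawata \cite{IK,K1} treated the components of the trivial and the projective lattice of a $p$-group, and Kawata \cite{K2} treated Heller lattices when $\O$ is sufficiently ramified. For symmetric orders in non-semisimple algebras, Ariki, Kase and Miyamoto \cite{AKM} determined the components of the Heller lattices of $\O[X]/(X^n)$. Miyamoto \cite{M1,M2} did so for $\O[X,Y]/(X^2,Y^2)$, and Roy \cite{R} found tubes over certain curve singularities.

In this article, we treat all components of all blocks of infinite lattice type, with no assumption on ramification. We prove in Theorem \ref{main} that the tree class is always $A_\infty$, except for Klein four defect groups over an unramified ring. In the exceptional case, if $\kappa$ is algebraically closed, there is exactly one non-periodic component and it is Euclidean. In particular, the components $\Z A_\infty^\infty$ and $\Z D_\infty$ of dihedral and semidihedral blocks over $\kappa$ have no integral analogue.

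The main difficulty is to exclude $\Z A_\infty^\infty$ and $\Z D_\infty$. Testing the cones of irreducible maps against periodic modules is Erdmann's idea \cite{E}, and it is our starting point; see also \cite{KZ}. The new step is to take a limit along a ray of the component. The limit is a module of dimension two over the cohomology ring. We show that it is generically simple and has an injective endomorphism of degree one. For a group ring, an eigenvalue of this endomorphism would be a class of degree one integral over the reduced cohomology ring of $C_p\times C_p$ with coefficients in $\O$, and would lie in its field of fractions. No such class exists.

The construction applies to every symmetric order with finitely generated cohomology, whether or not $A\otimes\K$ is semisimple. As a second application, all components of a complete intersection curve of codimension at least three have tree class $A_\infty$.

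\section{Preliminaries}

We assume that $\kappa$ is algebraically closed, except in Lemma \ref{periodic}, Theorem \ref{main}(1) and the appendix.

\subsection{The stable category}

Let $A$ be a symmetric $\O$-order, and $\T$ the stable category of those $A$-lattices $M$ for which $M\otimes\K$ is projective. It is a Krull-Schmidt triangulated category with shift $\Sigma=\Omega^{-1}$. We write
\[
(X,Y)^n=\underline{\Hom}_A(X,\Sigma^nY),\qquad (X,Y)=\bigoplus_{n\in\Z}(X,Y)^n,
\]
and call an element of $(X,Y)^n$ a \emph{map $X\to Y$ of degree $n$}. All maps are homogeneous. Let $\ell(X,Y)$ be the length of the $\O$-module $(X,Y)^0$, which is finite.

By Auslander-Reiten duality \cite{A}, $(X,Y)^0$ is Matlis dual to $(Y,X)^0$. Thus $\ell(X,Y)=\ell(Y,X)$ and $\tau=\Sigma^{-1}$. For indecomposable $M$, the almost split sequence gives a triangle
\[
\tau M\longrightarrow E_M\longrightarrow M\xrightarrow{\ \omega_M\ }M .
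\]
The map $\omega_M$ factors through every nonzero map ending at $M$. Moreover $\gamma\omega_M=0$ for every non-invertible map $\gamma$ from $M$ to an indecomposable object. For indecomposable $V$, we have
\begin{equation}\label{defect}
\ell(V,M)+\ell(V,\tau M)-\ell(V,E_M)=\delta_{V,M}+\delta_{V,\tau M}.
\end{equation}

We also regard $\T$ as a subcategory of the singularity category of $A$ \cite{Bu}. There, $M$ is a direct summand of $M/\epsilon^nM$ for large $n$. Hence the simple $A$-modules generate $\T$ as a thick subcategory.

\subsection{Finite generation of cohomology}

\begin{definition}
We say that $A$ satisfies (Fg) if a finitely generated commutative graded $\O$-algebra $R=\O\oplus R^2\oplus R^4\oplus\cdots$ acts centrally on $\T$, and $(X,Y)^{\ge0}$ is a finitely generated $R$-module for all $X,Y$.
\end{definition}

Group rings and their blocks satisfy (Fg) with $R=H^{\rm ev}(G,\O)$, by \cite{Ev}.

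Assume (Fg), and fix an even $m>0$ such that $R$ is finite over $\O[R^m]$. The dimension of an $R$-module means its Krull dimension. The length of $(X,Y)^n$ is eventually polynomial in $n$ on each residue class modulo $m$, and the largest degree of these polynomials is $\dim(X,Y)^{\ge0}-1$.

Let $\ann X$ be the ideal of elements of $R$ that act as zero on $X$, and put $\cx X=\dim R/\ann X$. If $\cx X=0$, then the lattice $X$ has finite projective dimension, so $X=0$ in $\T$. The cone of $\xi_X$, for homogeneous $\xi\in R$, is killed by $\xi^2$ and $(\ann X)^2$. Prime avoidance now gives the following standard facts.
\begin{itemize}
\item[(i)] An object $W$ is $\tau$-periodic if and only if $\cx W\le1$. In this case, some element of $R^m$ acts invertibly on $W$. The periodic objects form a thick subcategory.
\item[(ii)] If $X\ne0$, then $\thick(X)$ contains a nonzero periodic object $W$, and $(W,X)\neq0$.
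\end{itemize}
For periodic $W$, we put
\[
\langle W,X\rangle=\sum_{j=0}^{m-1}\ell(\Sigma^jW,X).
\]
If $X$ is periodic too, then $\langle W,X\rangle=\langle X,W\rangle$.

\subsection{Tree classes}

A function $d$ on a component, extended to direct sums, is \emph{additive} if $d(M)+d(\tau M)=d(E_M)$ for all $M$, and \emph{subadditive} if $\ge$ holds. We use Riedtmann's structure theorem and the following theorem of Happel, Preiser and Ringel \cite[Thm.4.15.6, Thm.4.5.8]{B}. Suppose that a component without loops has a positive $\tau$-invariant subadditive function $d$.
\begin{itemize}
\item If $d$ is additive, the tree class is Euclidean or infinite Dynkin.
\item If $d$ is not additive, it is finite Dynkin or $A_\infty$.
\item If $d$ is unbounded, it is $A_\infty$.
\end{itemize}
The next two lemmas are essentially known. The use of periodic modules to construct additive functions goes back to \cite{O,ES}.

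\begin{lemma}\label{periodic}
Let $\kappa$ be arbitrary. Suppose that $A$ is indecomposable and that its stable Auslander-Reiten quiver is infinite. Then every periodic component $\C$ is a tube $\Z A_\infty/\langle\tau^n\rangle$.
\end{lemma}
\begin{proof}
Choose $M\in\C$ with $\tau^nM\simeq M$, and put $d=\sum_{j<n}\ell(\tau^jM,-)$. Formula \eqref{defect} holds for any $\kappa$, up to a positive factor on the right. So $d$ is $\tau$-invariant, subadditive, not additive, and therefore positive on $\C$.

By \cite[Thm.1.27]{AKM}, $\C$ is infinite, and either it has no loops, or it is $\Z A_\infty/\langle\tau\rangle$ with a loop added at the end. In the second case, the values of $d$ form a positive concave sequence with $d_1\ge d_2$. Such a sequence is constant, so $d$ is additive, a contradiction. In the first case, the tree class is not finite Dynkin, so it is $A_\infty$.
\end{proof}

\begin{lemma}\label{shapes}
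Assume {\rm(Fg)}. A non-periodic component $\C$ is of the form $\Z\Delta$, where $\Delta$ is $A_\infty$, $D_\infty$, $A_\infty^\infty$, or a Euclidean quiver without oriented cycles.
\end{lemma}
\begin{proof}
A loop at $M$ would make $M\oplus\tau M$ a summand of $E_M$, contrary to \eqref{defect}. For periodic $W$, the function $\langle W,-\rangle$ is $\tau$-invariant and additive on $\C$, and it is positive for suitable $W$. Hence $\C=\Z T/\Pi$ with $T$ Euclidean or infinite Dynkin. The valuations are symmetric, because $\kappa$ is algebraically closed.

An automorphism of $\Z T$ of finite order fixes a vertex, so the admissible group $\Pi$ is torsion-free. It also meets $\langle\tau\rangle$ trivially. Thus $\Pi=1$, unless $T=A_\infty^\infty$ and $\Pi$ is generated by a translation.

In the latter case, label the vertices $M(a,b)$, with arrows to $M(a+1,b)$ and $M(a,b+1)$. Let the translation be $(s,t)$. Suppose that $s>0$ and $t\ge0$, and put $F(a,b)=\ell(M(0,0),M(a,b))$. Summing \eqref{defect} over $1\le a\le ns$ and $0\le b\le nt$ gives
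\[
n\le F(ns,nt)+F(0,-1)=F(0,0)+F(0,-1)
\]
for all $n$, which is absurd. By symmetry $st<0$, so $\C=\Z\widetilde A_{|s|,|t|}$.
\end{proof}

\subsection{Euclidean components}

\begin{proposition}\label{euclid}
Suppose that $A$ is indecomposable, satisfies {\rm(Fg)}, and has a component $\C=\Z\Delta$ with $\Delta$ Euclidean. Then $\C$ contains all non-periodic indecomposable objects of $\T$, and they satisfy $\cx=2$.
\end{proposition}
\begin{proof}
The $\tau$-invariant additive functions on $\C$ are the multiples of one positive function $\delta$. By the formula for the Coxeter transformation \cite{DR}, there is $h>0$ such that $d\tau^h-d$ is a multiple of $\delta$ for every additive $d$. Hence a non-negative additive function is $\tau^h$-invariant, and a function that is additive beyond some slice grows at most linearly there.

Let $N$ be the sum of representatives of the $\tau$-orbits in $\C$. By \eqref{defect}, $(N,M)^{\ge0}$ has dimension two for $M\in\C$. If $V$ has no summand in $\C$, then $\ell(N,\Sigma^nV)$ is periodic in $n$.

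For any $X$, define
\[
r(X)=\lim_{n\to\infty}\frac1n\sum_{j=0}^{m-1}\ell(N,\Sigma^{n+j}X).
\]
Let $t(X)$ be the length, in $m$ consecutive large degrees, of the largest submodule of $(N,X)^{\ge0}$ of dimension at most one. Both functions are $\tau$-invariant, and $r$ is positive and additive on $\C$. The function $t$ is additive as well. Indeed, the almost split triangle ending at $M$ gives short exact sequences in large degrees, and $\xi_M$ lifts to $E_M$ for every $\xi\in R$ of positive degree. So the submodules defining $t$ also form short exact sequences in large degrees. It follows that $t$ is a multiple of $r$ on $\C$.

Put $\T_1=\thick(N)$ and $\T_2=\{V\mid (N,V)=0\}$. By duality, they are orthogonal in both directions, so $\T_1\times\T_2$ is thick. We show by induction on $t(V)$ that it contains every $V$ without summands in $\C$. If $t(V)=0$, then $V\in\T_2$. Otherwise, after shifting $V$, there is a triangle
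\[
X\longrightarrow N\xrightarrow{\ \phi\ }V\longrightarrow\Sigma X
\]
with $\dim R\phi=1$. The long exact sequence gives $r(X)=r(N)$ and $t(X)<t(N)+t(V)$. Write $X=X_1\oplus V'$, where $X_1$ collects the summands in $\C$. Then $r(X_1)=r(N)$, so $t(X_1)=t(N)$ and $t(V')<t(V)$. By induction $V'\in\T_1\times\T_2$, and so is $V$. Thus $\T=\T_1\times\T_2$.

Next we show $\T_2=0$. For a simple module $S$ with projective cover $Q_S$, let $Z_S=\Rad Q_S$ be its Heller lattice. The module $(Z_S,Z_S)^0$ is a quotient of $\Ext_A^1(S,Z_S)$. This has length at most two, because $\Hom_A(S,S)$ and $\Ext^1_A(S,Q_S)$ have length one. Suppose that $Z_S$ has nonzero summands in both factors. Then its summand $Z$ in $\T_1$ has $\ell(Z,Z)=1$, so $\omega_Z$ is invertible. Hence $Z\notin\C$, and every nonzero map ending at $Z$ splits. This gives $Z\in\T_2$, a contradiction. So each $Z_S$ lies in $\T_1$ or in $\T_2$.

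If $X$ is a lattice without projective summands, then $\Hom_A(X,S)\simeq(X,Z_S)^1$. So if $X\in\T_i$, every simple quotient $S$ of $X$ satisfies $0\ne Z_S\in\T_i$. Such a $Z_S$ has no projective summand. Indeed, a summand $Q_{S'}$ would have $\Ext_A^1(S,Q_{S'})\ne0$, so $S'=S$, and $Z_S\simeq Q_S$ by comparing ranks. Therefore the set of $S$ with $0\ne Z_S\in\T_1$ is nonempty and closed under passing to simple quotients of $Z_S$. As $A$ is indecomposable and symmetric, it contains all simple modules. Hence $\T_2=0$.

Finally, if $V$ has no summand in $\C$, then $\ell(X,\Sigma^nV)$ is bounded for every $X\in\thick(N)=\T$. Taking $X=V$ shows that $V$ is periodic.
\end{proof}

\section{The case of $\Z A_\infty^\infty$ and $\Z D_\infty$}

In this section, $A$ satisfies (Fg) and has a component $\Z A_\infty^\infty$ or $\Z D_\infty$. In that component, choose $Y_0,Y_1,Y_2,\dots$ in distinct $\tau$-orbits such that
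\[
E_{Y_i}=Y_{i+1}\oplus\tau Y_{i-1}\qquad(i\ge1),
\]
and such that every non-negative $\tau$-invariant additive function is constant on the $Y_i$. In particular, $\langle W,Y_i\rangle$ is independent of $i$ for periodic $W$. An irreducible map $Y_{i-1}\to Y_i$ of degree one is called \emph{outward}. An irreducible map $Y_{i+1}\to Y_i$ of degree zero is called \emph{inward}.

\subsection{Cones of irreducible maps}

Part (1) of the next lemma is the triangulated form of the usual criterion for irreducibility \cite[V.5]{ARS}.

\begin{lemma}\label{cone}
Let $X\xrightarrow{u}Y\xrightarrow{g}U\xrightarrow{h}\Sigma X$ be a triangle, where $u$ is an irreducible map between indecomposable objects.
\begin{itemize}
\item[(1)] For any map $\phi:V\to U$, either $\phi$ factors through $g$, or $g$ factors through $\phi$.
\item[(2)] $U$ is indecomposable.
\item[(3)] Suppose that $\langle W,X\rangle=\langle W,Y\rangle$ for all periodic $W$. Then $U$ is periodic. For periodic $W$, the submodule $g(W,Y)$ of $(W,U)$ has length $\frac12\langle W,U\rangle$ in any $m$ consecutive degrees.
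\end{itemize}
\end{lemma}
\begin{proof}
(1) Pulling back along $\phi$ factors $u$ as $X\to Y'\to Y$. If the first map splits, then $\phi$ factors through $g$. If the second splits, then $g$ factors through $\phi$.

(2) Let $U=U_1\oplus U_2$ with both summands nonzero. If $g$ factors through one of them, the other is a summand of $\Sigma X$, which forces $u=0$. So by (1), both inclusions factor through $g$. Then $u$ splits, a contradiction.

(3) The kernel and the cokernel of $(W,X)\to(W,Y)$ have the same length over a period. This gives the formula. Choose a periodic $W$ with $(W,U)\neq0$. Then $g(W,Y)\ne(W,U)$, so $g$ factors through a shift of $W$ by (1). Dually, so does $h$. For $\xi,\xi'\in\ann W$, we have $\xi g=0$, so $\xi_U$ factors through $h$, and $\xi'\xi_U=0$. Hence $\cx U\le1$.
\end{proof}

Thus inward and outward maps have periodic cones. Composing one of each gives an endomorphism of $Y_i$ of degree one with periodic cone. Hence $\cx Y_i=2$.

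We call $g:Y_i\to U$, of any degree, a \emph{cone map} if, after shifting $U$, it is the second map in a triangle on an outward map $Y_{i-1}\to Y_i$.

\begin{lemma}\label{parallel}
Let $g:Y_i\to U$ be a cone map.
\begin{itemize}
\item[(1)] There is an inward map $e$ such that $ge$ is a cone map. For any such $e$ and any non-invertible map $\sigma$ from an indecomposable object to $Y_i$, the map $g\sigma$ factors through $ge$.
\item[(2)] If $i\ge2$, then $g=g'e'$ for a cone map $g':Y_{i-1}\to U$ and an inward map $e'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g$ be the cone map of $f$. For any inward $e$, the pair $(e,f)$ is a minimal right almost split map ending at $Y_i$. So $\sigma=e\sigma'+f\sigma''$ and $g\sigma=ge\sigma'$. The almost split triangle is a homotopy cartesian square, in which $f$ is parallel to an outward map $Y_i\to Y_{i+1}$. Parallel sides of such a square have the same cone, compatibly with the other two sides \cite[\S1.4]{N}. This proves (1). For (2), complete $f$ to a minimal left almost split map instead.
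\end{proof}

By (2), every cone of an outward map is the cone of an outward map $Y_0\to Y_1$. The long exact sequences therefore bound the integers $\langle U,U\rangle$. \emph{We fix a cone $U$ with $\langle U,U\rangle$ maximal.} From now on, cone maps have target $U$ unless stated otherwise.

Fix $\zeta\in R^m$ acting invertibly on $U$. Also fix outward maps $f_i:Y_{i-1}\to Y_i$, their cone maps $g_i:Y_i\to U$ of degree zero, and inward maps $e_i$ with $g_{i+1}=g_ie_i$. Each $\zeta^sg_i$ is again a cone map of $f_i$.

Of any two cone maps $g:Y_i\to U$ and $g':Y_j\to U$, one factors through the other, by Lemma \ref{cone}(1). So Lemma \ref{cone}(3) gives
\begin{equation}\label{same}
g(W,Y_i)=g'(W,Y_j)\qquad\text{for all periodic }W.
\end{equation}

\subsection{Maps ending at the cone}

\begin{lemma}\label{drop}
Let $f:Y_{i-1}\to Y_i$ be outward, and let $\psi:Y_i\to U$ be a map.
\begin{itemize}
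\item[(1)] Let $g:Y_l\to U$ be a cone map with $l\neq i-1,i$. If $\psi f$ factors through $g$ but $\psi$ does not, then $\psi$ is a cone map.
\item[(2)] If $i\ge3$ and $\psi f$ is a cone map, then $\psi$ is a cone map.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{cone}(1), $g=\psi\alpha$ for some $\alpha$. Write $\psi f=g\beta$. Both $\alpha$ and $\beta$ are radical maps, so $\tilde f=f-\alpha\beta$ is outward, and $\psi\tilde f=0$. Thus $\psi=\gamma\tilde g$, where $\tilde g:Y_i\to\tilde U$ is a cone map of $\tilde f$. We show that $\gamma:\tilde U\to U$ is invertible.

Since $g=\gamma\tilde g\alpha$, we have $g(W,Y_l)\subseteq\gamma\tilde g(W,Y_i)$. By Lemma \ref{cone}(3), $\langle W,U\rangle\le\langle W,\tilde U\rangle$ for all periodic $W$. If $\gamma$ is not invertible, it kills $\omega_{\tilde U}\in\tilde g(\tilde U,Y_i)$, so the inequality is strict for $W=\tilde U$. Then
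\[
\langle U,U\rangle\le\langle U,\tilde U\rangle=\langle\tilde U,U\rangle<\langle\tilde U,\tilde U\rangle,
\]
contrary to the choice of $U$.

(2) By Lemma \ref{parallel}(2), $\psi f=g'e'$, where $e'$ is inward and $g':Y_{i-2}\to U$ is a cone map of an outward map $f'$. If $\psi=g'\beta$, then $e'=\beta f+f'\beta'$ for some $\beta'$. All four maps on the right are radical, contrary to the irreducibility of $e'$. So (1) applies with $g=g'$.
\end{proof}

\begin{lemma}\label{key}
Let $n\in\Z$ and $s\ge1$ satisfy $sm>n$, and let $j$ be sufficiently large. Then for all $i\geq 1$ and $\rho\in(Y_j,Y_i)^n$, the map $g_i\rho$ is a cone map or factors through $\zeta^sg_i$.
\end{lemma}
\begin{proof}
Put $I^a=g_1(Y_2,Y_1)^a\subseteq(Y_2,U)^a$. We have $\zeta I^a\subseteq I^{a+m}$, and $\zeta$ is bijective on $(Y_2,U)$. By finiteness of length, $I^a=\zeta^sI^{a-sm}$ for all large $a$.

Put $\psi_j=g_i\rho$, and $\psi_{l-1}=\psi_lf_l$ for $3\le l\le j$. Then $\psi_2\in I^{n+j-2}$, so $\psi_2$ factors through $\zeta^sg_1$ if $j$ is large.

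Suppose that $\psi_j$ does not factor through $\zeta^sg_1$. Take the least $l\ge3$ such that $\psi_l$ does not. Then $\psi_l$ is a cone map by Lemma \ref{drop}(1), and so are $\psi_{l+1},\dots,\psi_j$ by Lemma \ref{drop}(2).

Otherwise $\psi_j=\zeta^sg_1\sigma$, where $\sigma$ has degree $n-sm\ne0$. No map of nonzero degree among the $Y_l$ is invertible. Applying Lemma \ref{parallel}(1) repeatedly, we see that $\psi_j$ factors through $\zeta^sg_i$.
\end{proof}

\subsection{The limit along the ray}

Call a map \emph{small} if it factors through a periodic object. Let $[V,Y_i]$ be the quotient of $(V,Y_i)$ by the small maps.

The two-dimensional primes containing $\ann Y_i$ are finite in number. They do not depend on $i$, because inward maps have periodic cones. Let $\mathfrak S$ be the set of homogeneous elements of $R$ that lie in none of them.

\begin{lemma}\label{small}
The module $[V,Y_i]$ is the image of $(V,Y_i)$ in $\mathfrak S^{-1}(V,Y_i)$. It is finitely generated, and all its nonzero submodules have dimension two. Inward and outward maps induce injections between these modules.
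\end{lemma}
\begin{proof}
A periodic object is killed by an element of $\mathfrak S$, by prime avoidance. Conversely, if $\xi\in\mathfrak S$ kills $\sigma:V\to Y_i$, then $\sigma$ factors through a shift of the cone of $\xi_{Y_i}$, which is periodic. This proves the first assertion and the statement on submodules. The last assertion follows because the cones are periodic.

It remains to bound the degrees from below. Suppose that $\sigma$ has degree $n\le0$ and is not small. Then $R\sigma$ maps onto a shift of $R/\mathfrak q$ for a two-dimensional prime $\mathfrak q$. This domain has two algebraically independent elements of degree $m$, so $\ell(V,\Sigma^{n+tm}Y_i)\ge t+1$ for all $t\ge0$. Choosing $t$ with $0\le n+tm<m$ bounds $-n$.
\end{proof}

We regard the maps induced by the $e_i$ as inclusions, and define
\[
P(V)=\bigcap_{i\ge1}[V,Y_i]\subseteq[V,Y_1].
\]
This is a finitely generated graded $R$-module, contravariant in $V$. In each fixed degree, it equals $[V,Y_i]$ for large $i$.

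Fix $V$ and write $P=P(V)$. A map $\rho:Y_j\to Y_i$ of degree $n$ induces
\[
\bar\rho:\ P\subseteq[V,Y_j]\longrightarrow[V,Y_i]\subseteq[V,Y_1].
\]
Replacing $\rho$ by $\rho e_j$ or $e_{i-1}\rho$ does not change $\bar\rho$. Let $\E^n_i$ be the set of all such $\bar\rho$, for fixed $n,i$ and arbitrary $j$. It is a submodule of the finite length $\O$-module of $R$-linear maps $P\to[V,Y_1]$ of degree $n$. It decreases with $i$, so it has a constant value $\E^n$ for large $i$. We also have $\E^n_1=0$ for $n\ll0$.

The elements of $\E^n$ take values in $P$ and commute with the right action of $(V,V)$. For large $i$, each outward map $f:Y_{i-1}\to Y_i$ induces an injective element $\bar f\in\E^1$. It is invertible on $\mathfrak S^{-1}P$, which has finite length as a graded module.

\begin{lemma}\label{divide}
Let $i$ be sufficiently large, depending on $a$, and let $\chi:V\to Y_i$ represent an element of $P^a$. Let $g$ be a cone map of an outward map $f:Y_{i-1}\to Y_i$. If $g\chi=g'\sigma$ with $g'$ a cone map and $\sigma$ small, then $\chi\in\bar fP$.
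\end{lemma}
\begin{proof}
By \eqref{same}, $g'\sigma=g\sigma'$ with $\sigma'$ small. So $\chi=\sigma'+f\chi_1$, and the class of $\chi_1$ lies in $[V,Y_{i-1}]^{a-1}=P^{a-1}$.
\end{proof}

\begin{lemma}\label{domain}
Every nonzero element of $\E^n$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\bar\rho\chi=0$, with $0\ne\bar\rho\in\E^n$ and $0\neq\chi\in P^a$. Choose $n$ minimal, and then $a$ minimal. Take $s\ge1$ with $sm>n$ and $\E_1^{n-sm}=0$. Represent $\bar\rho$ by $\rho:Y_j\to Y_i$, with $i$ and $j$ large, and apply Lemma \ref{key}.

Suppose first that $g_i\rho=\zeta^sg_i\sigma$. Then $\rho=\zeta^s\sigma+f_i\rho_1$ for some $\rho_1$, and $\bar\sigma=0$. So $\bar\rho=\bar f_i\bar\rho_1$. Thus $\bar\rho_1\in\E^{n-1}$ is nonzero and kills $\chi$, contrary to the minimality of $n$.

Hence $g_i\rho$ is a cone map of an outward map $f:Y_{j-1}\to Y_j$. As $\rho\chi$ is small, Lemma \ref{divide} gives $\chi=\bar f\chi_1$ with $0\ne\chi_1\in P^{a-1}$. From $g_i\rho f=0$, we obtain $\rho f=f_i\rho_1$ with $\rho_1:Y_{j-1}\to Y_{i-1}$ of degree $n$. So $\bar\rho\bar f=\bar f_i\bar\rho_1$. The left side is nonzero, because $\bar f$ is invertible on $\mathfrak S^{-1}P$. Thus $\bar\rho_1\in\E^n$ is nonzero and kills $\chi_1$, contrary to the minimality of $a$.
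\end{proof}

\begin{proposition}\label{limit}
Any family of objects that generates $\T$ as a thick subcategory contains an object $V$ with $P(V)\neq0$. For every $V$ with $P=P(V)\ne0$, the right module $P$ over $\Gamma=(V,V)^{\ge0}$ has the following properties.
\begin{itemize}
\item[(a)] It is finitely generated over $R$, and its nonzero $R$-submodules have dimension two.
\item[(b)] It has an injective $\Gamma$-endomorphism $\eta$ of degree one.
\item[(c)] Every nonzero graded $\Gamma$-submodule contains a shifted copy of $P$.
\item[(d)] Some $\theta\in\Gamma$ of degree at least two satisfies $P\theta\ne0$ and $\dim R\theta\le2$.
\end{itemize}
\end{proposition}
\begin{proof}
For each $i$, consider the $\rho\in(Y_1,Y_1)^m$ that satisfy $g_1\rho=\zeta g_1$ and factor through $e_1\cdots e_{i-1}$. They exist by Lemma \ref{parallel}(1). These sets form a descending chain of cosets in a module of finite length, so they have a common element $\rho$. Then $\rho[V,Y_1]\subseteq P(V)$ for every $V$.

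No power of $\rho$ is small. Otherwise \eqref{same} gives $\zeta^tg_1=g_1\rho^t=\zeta^tg_1\sigma$, with $\sigma$ a small endomorphism of degree zero. Since $Y_1$ is not periodic, $1-\sigma$ is invertible, and then $g_1=0$, a contradiction.

The objects $V$ such that $\rho$ acts nilpotently on $\mathfrak S^{-1}(V,Y_1)$ form a thick subcategory. It does not contain $Y_1$, so it does not contain the whole family. This proves the first assertion.

We have already proved (a) and (b). For (c) and (d), let $\chi\in P$ be nonzero and homogeneous. If $\chi=\alpha\chi_1$ with $\alpha\in\E^1$, then $\chi\Gamma$ is isomorphic to a shift of $\chi_1\Gamma$, by Lemma \ref{domain}. Degrees are bounded below, so we may assume that $\chi$ is not of this form.

Represent $\chi$ by a map $V\to Y_i$ with $i$ large. Take $s\ge1$ such that $[V,Y_1]$ vanishes in degrees at most $\deg\chi-sm$. If $g_i\chi=\zeta^sg_i\sigma$, then $\sigma$ is small, and Lemma \ref{divide} gives $\chi\in\bar f_iP$, which we have excluded. So Lemma \ref{cone}(1) gives $\chi':Y_i\to V$ with
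\[
\zeta^sg_i=g_i\chi\chi'.
\]
Put $\rho'=\chi\chi'$. Modulo small maps, $\chi$ lifts to every $Y_l$, so $\bar\rho'\in\E^{sm}$. By the choice of $s$, composing $\chi'$ with an element of $P$ gives a map of positive degree. Thus $\bar\rho'P\subseteq\chi\Gamma$.

If $\rho'\chi$ were small, then $\zeta^sg_i\chi=g_i\rho'\chi$ and Lemma \ref{divide} would again give $\chi\in\bar f_iP$. So $\bar\rho'\chi\ne0$. By Lemma \ref{domain}, $\bar\rho'$ embeds $P$ in $\chi\Gamma$, which proves (c).

Finally, $\theta=\chi'\chi$ has degree $sm$, factors through $Y_i$, and satisfies $\chi\theta\neq0$. This proves (d).
\end{proof}

\section{The case $A=\O G$}

In this section, $\K$ has characteristic zero, $\kappa$ has characteristic $p$, and $R=H^{\rm ev}(G,\O)$. The category $\T$ is the stable category of all $\O G$-lattices.

\subsection{Components with infinitely many orbits}

\begin{proposition}\label{no tail}
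The stable Auslander-Reiten quiver of $\O G$ has no component $\Z A_\infty^\infty$ or $\Z D_\infty$.
\end{proposition}
\begin{proof}
Suppose that it has one. By Carlson's theorem \cite{C}, the modules $\kappa[G/E]$, with $E$ an elementary abelian $p$-subgroup, generate the bounded derived category of $\kappa G$. Hence the lattices $\O[G/E]$ generate $\T$. Using Proposition \ref{limit}, choose $E$ minimal such that $V=\O[G/E]$ has $P=P(V)\ne0$. Put $N=N_G(E)$ and $H=H^*(E,\O)$.

\smallskip
\emph{Step 1: $E$ has rank two.} The Mackey decomposition
\[
\Ext^*_{\O G}(V,V)=\bigoplus_{ExE}H^*(E\cap{}^xE,\O)
\]
is a decomposition of $R$-modules. This ring maps onto $\Gamma$, bijectively in positive degrees. The summands with $x\notin N$ consist of maps that factor through $\O[G/(E\cap{}^xE)]$. They kill $P$, by the minimality of $E$. The remaining summands form the skew group ring $\Gamma_0=H\rtimes(N/E)$. Thus (a)--(c) hold with $\Gamma_0$ in place of $\Gamma$. Projecting $\theta$ from (d), we find a nonzero element of $\Gamma_0$ of positive degree that generates an $R$-module of dimension at most two.

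Let $r$ be the rank of $E$. In positive degrees, $H$ embeds in $H^*(E,\mathbb F_p)\otimes\O/p\O$. This is free over $(\O/p\O)[y_1,\dots,y_r]$, where the $y_j$ form a basis of $H^2(E,\Z)$. Since $H$ is finite over $R$, every nonzero element of $\Gamma_0$ of positive degree generates an $R$-module of dimension $r$. So $r\le2$. As $R$ acts on $P$ through $H$, property (a) gives $r=2$.

\smallskip
\emph{Step 2: $p=2$.} Let $\mathfrak n\subseteq H$ be the ideal generated by $\epsilon$ and the nilpotent elements. It is $N$-stable and acts nilpotently on $P$, so it kills a nonzero graded $\Gamma_0$-submodule. By (c), it kills $P$. Put $\bar H=H/\mathfrak n$.

If $p$ is odd, then $\bar H$ is concentrated in even degrees. So the even part of $P$ is a submodule. By (b), $P$ has nonzero elements of both parities. It therefore cannot embed in its even part, contrary to (c).

\smallskip
\emph{Step 3: an eigenvalue of $\eta$.} We now have $E=C_2\times C_2$, and
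\[
\bar H=H^*(E,\Z)\otimes\kappa=\kappa[a^2,\,b^2,\,ab(a+b)]\subset\kappa[a,b]=H^*(E,\kappa).
\]
By (a), $P$ is a finitely generated torsion-free $\bar H$-module. The graded field of fractions of $\bar H$ is $F=F^0[u,u^{-1}]$, where
\[
F^0=\kappa(a^2/b^2),\qquad u=\frac{(a^2+ab+b^2)^2}{ab(a+b)}.
\]
The element $u$ has degree one and is $N$-invariant. The group $N/C_G(E)\subseteq GL_2(\mathbb F_2)$ acts faithfully on $F^0$.

By (c), $P\otimes_{\bar H}F$ has no proper nonzero graded submodule. So its degree zero part $P_0$ is a simple module over $\Lambda=F^0\rtimes(N/E)$. The division algebra $\End_\Lambda(P_0)$ is finite-dimensional over $(F^0)^N$, the function field of a curve over $\kappa$. By Tsen's theorem it is commutative, so it is the centre of the image of $\Lambda$. In particular, $u^{-1}\eta$ lies in this image and commutes with $F^0$.

As an $F^0$-bimodule, $\Lambda$ is semisimple, with isotypic components indexed by $N/C_G(E)$. Hence $u^{-1}\eta$ is the image of an element of the component $F^0[C_G(E)/E]$. It therefore preserves any simple $F^0[C_G(E)/E]$-submodule of $P_0$, and acts on it as an endomorphism. Such a submodule is absolutely simple, since $\kappa$ is algebraically closed. So $u^{-1}\eta$ acts on it as a scalar. We conclude that $\eta$ has an eigenvalue $\lambda\in F$ of degree one, and $\lambda\ne0$ because $\eta$ is injective.

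Since $\eta$ preserves the finitely generated $\bar H$-module $P$, the element $\lambda$ is integral over $\bar H$. So $\lambda=\alpha a+\beta b$ with $\alpha,\beta\in\kappa$. The derivation $a^2\partial_a+b^2\partial_b$ kills $\bar H$, and hence $F$. Applying it to $\lambda$ gives $\alpha a^2+\beta b^2=0$. Thus $\lambda=0$, a contradiction.
\end{proof}

\subsection{Components with finitely many orbits}

\begin{lemma}\label{orbits}
Let $D$ be a $p$-group of $p$-rank at least two. Suppose that $D$ is not a Klein four group, or that $2\in\epsilon^2\O$. Then the non-periodic indecomposable $\O D$-lattices form infinitely many $\tau$-orbits.
\end{lemma}
\begin{proof}
The trivial lattice is not periodic. If $L$ has rank prime to $p$, then $\O$ is a summand of $L\otimes L^*$, so $L$ is not periodic either.

Suppose first that $|D|>p^2$. Choose a normal subgroup $D_0\ne1$ with $D/D_0\simeq C_p\times C_p$, and inflate the syzygies of the trivial $\O[D/D_0]$-lattice. They are indecomposable, and their ranks are unbounded and prime to $p$. Their restrictions to $D_0$ are sums of trivial lattices. The number of non-projective summands of the restriction to $D_0$ is constant on a $\tau$-orbit, so we obtain infinitely many orbits.

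Now let $D=C_p\times C_p$. For non-periodic $L$, the sum $\sum_{j<m}\ell(L,\Sigma^{n+j}L)$ tends to infinity with $|n|$, and it is bounded in terms of the rank of $\Sigma^nL$. So a non-periodic orbit contains only finitely many lattices of each rank. It suffices to find infinitely many indecomposable lattices of one rank prime to $p$.

Let $p$ be odd, and let $\Lambda$ be the product of $p+1$ copies of the local ring $\O[x]/(1+x+\dots+x^{p-1})$. The quotients of $D$ of order $p$ give a map $\O D\to\Lambda$, which is surjective over $\K$. The group $D$ acts trivially on $\Lambda/\Rad\Lambda=\kappa^{p+1}$. For distinct $c_0,\dots,c_p\in\kappa$, let $L_c\subset\Lambda$ be the preimage of the plane spanned by $(1,\dots,1)$ and $(c_0,\dots,c_p)$. It has rank $p^2-1$ and projects onto each factor of $\Lambda$. So every homomorphism $L_c\to L_{c'}$ is multiplication by an element of $\Lambda$. The only diagonal matrices that preserve the plane are scalars, so $L_c$ is indecomposable. An isomorphism preserves the cross-ratio of $c_0,\dots,c_3$, so there are infinitely many isomorphism classes.

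Let $p=2$ and $2\in\epsilon^2\O$. The three nontrivial characters give a map $\O D\to\O^3$. For $c\in\O$, its image lies in the local ring
\[
L_c=\O(1,1,1)+\O\epsilon(0,1,c)+\epsilon^2\O^3.
\]
Thus $L_c$ is a lattice of rank three whose endomorphism ring is $L_c\subset\K^3$. It is indecomposable, and its isomorphism class determines $c$ modulo $\epsilon$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\O$ be a complete discrete valuation ring of characteristic zero with perfect residue field $\kappa$ of characteristic $p$, and let $G$ be a finite group. Let $B$ be a block of $\O G$ with defect group $D$, and suppose that $B$ has infinitely many indecomposable lattices up to isomorphism.
\begin{itemize}
\item[(1)] If $D$ is not a Klein four group, or if $2\in\epsilon^2\O$, then every component of the stable Auslander-Reiten quiver of $B$ is $\Z A_\infty$ or a tube $\Z A_\infty/\langle\tau^n\rangle$.
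\item[(2)] If $D$ is a Klein four group, $2\notin\epsilon^2\O$, and $\kappa$ is algebraically closed, then the non-periodic indecomposable $B$-lattices form a single component $\Z\Delta$ with $\Delta$ Euclidean. All other components are tubes.
\end{itemize}
\end{theorem}
\begin{proof}
The periodic components are tubes by Lemma \ref{periodic}. For the others, we assume that $\kappa$ is algebraically closed; the appendix reduces (1) to this case. By Lemma \ref{shapes} and Proposition \ref{no tail}, a non-periodic component is $\Z A_\infty$ or Euclidean.

Every $B$-lattice is a summand of a lattice induced from $D$. Every $\O D$-lattice is a summand of the restriction of a $B$-lattice, because $\O D$ is a summand of $B$ as an $\O D$-bimodule. Induction and restriction commute with $\tau$ and preserve periodicity. Hence the number of $\tau$-orbits of non-periodic indecomposable lattices is finite and nonzero for $B$ if and only if it is so for $\O D$.

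If $B$ has a Euclidean component, this number is finite and nonzero by Proposition \ref{euclid}. Then $D$ has $p$-rank at least two, since otherwise all $\O D$-lattices are periodic. By Lemma \ref{orbits}, $D$ is a Klein four group and $2\notin\epsilon^2\O$. This proves (1).

In case (2), $\O D$ has a component $\Z\widetilde D_4$ \cite{D}. By Proposition \ref{euclid}, the number of non-periodic orbits is finite and nonzero for $\O D$, and hence for $B$. So $B$ has a non-periodic component, and it is not $\Z A_\infty$. It is therefore Euclidean, and Proposition \ref{euclid} shows that it contains all non-periodic indecomposable lattices.
\end{proof}

The results of the first two sections also apply to curve singularities, which need not be reduced. Here $\O$ may have any characteristic.

\begin{corollary}
Let $\kappa$ be algebraically closed, and let $A$ be a commutative local $\O$-order which is a complete intersection of codimension $c\ge3$. Then every component of the stable Auslander-Reiten quiver of $A$ is $\Z A_\infty$ or a tube.
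\end{corollary}
\begin{proof}
The order $A$ is symmetric. It satisfies (Fg) with $R$ the polynomial ring in $c$ cohomology operators, and $\Ext_A^*(\kappa,\kappa)$ is free over $R/\epsilon R$ \cite[\S\S9--10]{Av}. The lattice $V=\Rad A$ generates $\T$, and $(V,V)^n=\Ext_A^n(\kappa,\kappa)$ for $n\ge2$. So $\cx V=c$, and every nonzero endomorphism of $V$ of degree at least two generates an $R$-module of dimension $c$. Proposition \ref{euclid} excludes Euclidean components, and Proposition \ref{limit}(d) excludes $\Z A_\infty^\infty$ and $\Z D_\infty$. Lemmas \ref{periodic} and \ref{shapes} complete the proof.
\end{proof}

\section{Appendix}

We deduce Theorem \ref{main}(1) for perfect $\kappa$ from the algebraically closed case. Let $\O'$ be the completion of the maximal unramified extension of $\O$, and write $X'=X\otimes\O'$. The blocks of $B\otimes\O'$ have defect group $D$, and $\epsilon$ is a uniformizer of $\O'$.

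Let $M$ be a non-projective indecomposable $B$-lattice. The indecomposable summands of $M'$ are Galois conjugate, so they are non-periodic if $M$ is. Since $\kappa$ is perfect, extension of scalars preserves the radical and the socle of $\underline{\End}(M)$. Hence the almost split triangle ending at $M$ extends to the direct sum of the almost split triangles ending at the summands of $M'$.

Let $\C$ be a non-periodic component of $B$. It has no loops, by the argument in Lemma \ref{shapes}. Let $\C'$ be the component of a summand of $M'$, for some $M\in\C$. Then $\C'=\Z A_\infty$, and every vertex of $\C'$ is a summand of $X'$ for some $X\in\C$.

Choose a periodic $\O'G$-lattice $W$ such that $\langle W,-\rangle$ is positive on $\C'$. A positive $\tau$-invariant additive function on $\Z A_\infty$ is unbounded. Therefore $X\mapsto\langle W,X'\rangle$ is a positive, unbounded, $\tau$-invariant additive function on $\C$. So $\C$ has tree class $A_\infty$, and as it is not periodic, $\C=\Z A_\infty$.

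\end{document}
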